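\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sn}[1]{\lVert #1\rVert_*}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Tr}{Tr}

\title{The Gain of Nonlinear Policies in Quadratic Gaussian Signaling and Zero-Delay Coding at Low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
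We study a sender who observes a Gaussian vector and signals to a receiver over a Gaussian channel under quadratic costs. The model contains the privacy-signaling game with vector sources, zero-delay joint source-channel coding, and Witsenhausen's problem. We determine how much nonlinear policies gain when such a problem leaves the region where linear policies are optimal. The gain is $\mu^{(1+o(1))/\mu^2}$, where $\mu$ is a distance to an ellipsoid, computed from the best linear policy. In particular, if $k$ independent Gaussian samples are sent over $m\neq k$ channel uses with energy $s\min\{k,m\}$, the best code improves on the best linear code by $s^{(4+o(1))/s^2}$ as $s\to0$. This determines the optimal zero-delay distortion at low SNR to all orders. For bandwidth expansion we also find, up to a logarithmic factor, the block length at which coding starts to pay. Linear transmission is optimal to second order if $k\ll s^{-2}$, whereas Shannon's bound is attained to second order if $k\gg s^{-2}\log(1/s)$.
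\end{abstract}

\section{Introduction and System Model}

Sensors and smart meters often have to report over noisy links with little energy and little delay, and their owners may wish to keep part of the data private. Linear policies are the usual choice in these settings. They are optimal in some special cases and can be improved upon in others. In the latter cases the optimal cost is generally unknown, so a designer cannot tell what is lost by using them.

Our starting point is the privacy-signaling game of Kaz{\i}kl{\i}, Gezici and Y\"uksel \cite{KGY}. A sender observes a private vector $S_{\rm p}$ and a nonprivate vector $S_{\rm n}$, which are jointly Gaussian with a positive definite covariance matrix. It commits to a policy that produces a channel input $U\in\mathbb{R}^m$ with $\E|U|^2\le P$. The receiver observes
\[
Y=U+N,\qquad N\sim\cN(0,I_m),
\]
where the noise is independent of the sender's variables, and estimates both vectors. With $\mmse(S|Y)=\E|S-\E[S|Y]|^2$ and a privacy weight $\delta>0$, the sender minimizes $\mmse(S_{\rm n}|Y)-\delta\mmse(S_{\rm p}|Y)$.

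The linear change of variables used in \cite{KGY,Tamura} turns this cost into
$\sum_{i=1}^k w_i\mmse(X_i|Y)-\sum_jw_j'\mmse(V_j|Y)$.
Here $(X,V)$ is standard Gaussian, $k$ is the dimension of $S_{\rm n}$, $w_1\ge\dots\ge w_k>0$ and $w'_j>0$. Replacing $V$ by an independent copy inside the encoder leaves the first sum unchanged and raises each $\mmse(V_j|Y)$ to its maximum value $1$. The Stackelberg cost is therefore $D^*(P)-\sum_jw_j'$, where
\begin{equation}\label{eq:D}
D^*(P)=\inf_{\E|U|^2\le P}\ \sum_{i=1}^kw_i\mmse(X_i|Y).
\end{equation}
The MMSE information bottleneck problem of \cite{KGY}, posed over this channel, reduces to the same form. The case $k=m=1$ is solved in \cite{KGY}. For general $k$ and $m$, \eqref{eq:D} is the classical problem of zero-delay joint source-channel coding.

We treat \eqref{eq:D} within a larger class. Let $X\sim\cN(0,I_k)$. A \emph{policy} is a joint law of $(X,U)$ with $\E|U|^2<\infty$, so randomization is allowed. A \emph{problem} $\pi=(q,A,B)$ consists of two matrices and a quadratic form $q$ on $\mathbb{R}^k\times\mathbb{R}^m$ with $q(0,u)>0$ for $u\ne0$. The cost is
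\begin{equation}\label{eq:J}
J(U)=\E\,q(X,U)+\mmse(\Theta|Y),\qquad \Theta=AX+BU .
\end{equation}
We write $J(M)$ for the cost of the linear policy $U=MX$. Let $J_\lin$ be its minimum over $M$, and let $\cM$ be the compact set of minimizers. The quantity of interest is the \emph{gain}
\[
G=J_\lin-\inf_UJ(U).
\]

\begin{remark}
The Lagrangian form of \eqref{eq:D} has $q=\lambda|u|^2$, $A=\mathrm{diag}(\sqrt{w_i})$ and $B=0$. Witsenhausen's problem \cite{Wit} has $k=m=1$, $q=\kappa^2(u-\sigma x)^2$, $A=0$ and $B=1$.
\end{remark}

\subsection{Literature Review}

Nonlinear mappings between spaces of different dimensions go back to Shannon \cite{Shannon} and Kotel'nikov \cite{Kot}. Linear transmission is optimal for $k=m=1$ \cite{Goblick}, and the best linear vector codes were found in \cite{Pilc,LP}. These attain Shannon's bound only under matching conditions, whose general form is given in \cite{GRV}. Constructions and numerical designs of nonlinear codes appear in \cite{FR,Akyol}.

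Converse bounds that use the dimension have been derived from generalized data processing inequalities \cite{ZZ,Ingber}. The high energy regime for a single sample is studied in \cite{Burnashev,LK}, and the approach to Shannon's bound at a fixed SNR in \cite{KV,KOP}. To our knowledge, even the second-order term of $D^*(P)$ at $P=0$ has not been determined under bandwidth mismatch.

For teams of the form \eqref{eq:J}, Bansal and Ba\c{s}ar \cite{BB} prove linear optimality for a class of scalar costs through the data processing inequality. Wu and Verd\'u \cite{WV} study Witsenhausen's problem by optimal transport, and Quartz et al.\ \cite{Quartz} bound its value at the benchmark parameters very tightly. The closest work is that of Lu and Li \cite{LuLi}, who find the exact boundary of linear optimality in Witsenhausen's problem. They combine a modification of the policy in a distant tail with a Gaussian information inequality. Our preliminary Theorem~\ref{thm:criterion} follows this pattern. Our main question is the size of the gain beyond such a boundary, where the information inequality is no longer tight.

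Two further ideas are borrowed. Rare inputs of large amplitude are the flash signals of \cite{Verdu}. The use of a truncated second moment to bound an estimation error is familiar from high-dimensional inference, e.g., \cite{NWZ}.

\subsection{Contributions of the Manuscript}
\begin{itemize}
\item We attach a margin $\mu$ to each problem. Theorem~\ref{thm:main}, the main result, states that $G=\mu^{(1+o(1))/\mu^2}$ along every semialgebraic path that leaves the linear region. The converse covers all policies and matches the construction, including the constant in the exponent. Theorem~\ref{thm:structure} shows where every improving policy must depart from linearity.
\item For all $k$, $m$ and weights, Theorem~\ref{thm:game} determines $D^*(P)$, and hence the Stackelberg cost, to all orders at low power, together with the logarithmic asymptotics of the remainder. Theorem~\ref{thm:wit} does the same at the boundary of the linear region of Witsenhausen's problem.
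\item Theorem~\ref{thm:block} lets the dimensions grow. At energy $s$ per sample and with bandwidth expansion, the block length needed to beat linear transmission at second order is $s^{-2}$, up to a factor $\log(1/s)$.
\end{itemize}

\subsection{Organization of the Manuscript}
Section~\ref{sec:margin} introduces the margin, and Section~\ref{sec:gain} proves the main result. Sections~\ref{sec:game} and \ref{sec:wit} contain the applications, and Section~\ref{sec:block} treats growing block lengths. Section~\ref{sec:num} gives numerical examples and Section~\ref{sec:conc} concludes. The lemmas are proved in Appendix~\ref{sec:supp}.

Logarithms are natural and $|x|_H^2=x^THx$. The letters $c,C$ denote positive constants that may change from line to line. Outside Section~\ref{sec:block} the dimensions are fixed, and the constants are uniform when $(\pi,M)$ ranges over a compact set.

\section{Linear Policies and Their Margin}\label{sec:margin}

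For an $m\times k$ matrix $M$, put
\[
\Sigma=I+MM^T,\quad \Gamma=I+M^TM,\quad K=M^T\Sigma^{-1},\quad A_M=A+BM,\quad L=A_MK.
\]
Under $U=MX$, the output has covariance $\Sigma$, the vector $\xi=X-KY\sim\cN(0,\Gamma^{-1})$ is independent of $Y$, and the receiver's estimate is $LY$. Let
\[
\sn{u}=|u|_{\Sigma^{-1}},\qquad \cE=\{u:\sn{u}\le1\},\qquad \rho=\frac{\|M\|}{\sqrt{1+\|M\|^2}}<1 .
\]
Then $\sn{u}\le|u|$ and $\sn{Mx}\le\rho|x|$. Define
\begin{align*}
\zeta(x,u)&=Ax+(B-L)u, & \ell(x,u)&=q(x,u)+|\zeta(x,u)|^2,\\
R(d)&=\ell(0,d), & F(x,u)&=R(u-Mx)-|\zeta(x,u)|^2 .
\end{align*}
Since $F(0,u)=q(0,u)$, we have
\begin{equation}\label{eq:coercive}
F(x,u)\ge c|u-Mx|^2-C|x|^2 .
\end{equation}
Call $M$ \emph{stationary} if $u=Mx$ minimizes $\ell(x,\cdot)$ for every $x$. Every $M\in\cM$ is stationary, since otherwise another linear policy would do better with the decoder $L$. For stationary $M$ we have $\ell(x,u)=\ell(x,Mx)+R(u-Mx)$, and thus
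\begin{equation}\label{eq:Fstat}
F(x,u)=q(x,u)-\ell(x,Mx).
\end{equation}

\begin{definition}
The margins of a matrix and of a problem are
\[
\mu(M)=\max\{\dist(u,\cE):|x|\le1,\ F(x,u)\le0\},\qquad \mu=\max_{M\in\cM}\mu(M),
\]
where the distance is Euclidean.
\end{definition}

By \eqref{eq:coercive}, $\mu(M)$ is finite and upper semicontinuous in $(\pi,M)$. Hence $\mu$ is upper semicontinuous in $\pi$.

\begin{remark}
By \eqref{eq:Fstat}, $F(x,u)\le0$ says that sending $u$ in state $x$, and being decoded without error, costs no more than following the linear policy. The margin measures how far such an input can lie outside the output ellipsoid.
\end{remark}

We need two identities. For any policy, let $\Delta=U-MX$ and
\[
a(Y)=\E[\xi|Y],\quad d(Y)=\E[\Delta|Y],\quad h(Y)=\E[\Theta-LY|Y]=A_Ma(Y)+Bd(Y).
\]
We have $\mmse(\Theta|Y)=\E|\zeta(X,U)|^2+\|L\|_F^2-\E|h(Y)|^2$. If $M$ is stationary, or if $\E[\Delta X^T]=0$, the cross term in $\E\,\ell(X,MX+\Delta)$ vanishes. In both cases,
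\begin{equation}\label{eq:identity}
J(U)=J(M)+\E R(\Delta)-\E|h(Y)|^2 .
\end{equation}

Next, let $\PP$ be the law of $(X,U,Y)$. Let $\PP^0$ be the law under which $(X,U)$ is unchanged and $N^0=Y-MX$ is an independent standard Gaussian vector. Then
\[
\log\frac{d\PP}{d\PP^0}=\Delta\cdot N^0-\tfrac12|\Delta|^2,\qquad\text{and we define}\qquad
\log\frac{d\QQ}{d\PP^0}=a(Y)^T\Gamma\xi-\tfrac12|a(Y)|_\Gamma^2 .
\]
The measure $\QQ$ is a probability with the same $Y$-marginal as $\PP^0$. Taking expectations under $\PP$ gives
\begin{equation}\label{eq:info}
\E|\Delta|^2-\E|a(Y)|_\Gamma^2=2\,\KL(\PP\|\QQ)\ge0 .
\end{equation}
In particular, $\E|h(Y)|^2\le C\,\E|\Delta|^2$.

\begin{theorem}\label{thm:criterion}
\begin{enumerate}
\item[(i)] If $M$ is stationary and $\mu(M)=0$, then $U=MX$ is optimal among all policies. Moreover, every optimal policy is linear and has output covariance $\Sigma$.
\item[(ii)] If $\mu>0$, then $G>0$.
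\end{enumerate}
\end{theorem}

\begin{IEEEproof}
In the coordinates $a=x-Ku$ and $d=u-Mx$, we have $\zeta=A_Ma+Bd$ and
\[
H(x,u)\triangleq\sn{u}^2-|x|^2=|d|^2-|a|_\Gamma^2 .
\]
If $\mu(M)=0$, homogeneity and continuity show that $H\ge0$ implies $F\ge0$. The S-lemma \cite{PT} states that such an implication between quadratic forms, with $H$ positive somewhere, yields $F\ge\tau H$ for some $\tau\ge0$.

If $\tau=0$, then $0\le F(x,Mx)=-|A_M\Gamma^{-1}x|^2$ for all $x$. In this case $A_M=0$ and $F=q(0,d)$, so a small positive $\tau$ also works. Thus there is $\tau>0$ with
\begin{equation}\label{eq:cert}
R(d)-|A_Ma+Bd|^2\ge\tau(|d|^2-|a|_\Gamma^2)\quad\text{for all }a,d.
\end{equation}
Taking $a=0$ gives $R(d)\ge\tau|d|^2$. Since $\E R(\Delta)=\E R(\Delta-d(Y))+\E R(d(Y))$, we obtain from \eqref{eq:identity} and \eqref{eq:info} that
$J(U)-J(M)\ge2\tau\KL(\PP\|\QQ)\ge0$.

Equality forces $\PP=\QQ$, so $Y\sim\cN(0,\Sigma)$. Also, for almost every $y$ the two log-densities agree almost surely. Subtracting these identities at $m+1$ affinely independent values of $y$ shows that $\Delta$ is affine in $X$. As $\E U=\E Y=0$, the policy is linear.

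Part (ii) follows from Lemma~\ref{lem:geom}(iii) and Lemma~\ref{lem:flash} with $t$ large.
\end{IEEEproof}

\section{The Gain of Nonlinear Policies}\label{sec:gain}

A \emph{path leaving the linear region} is a family of problems $\pi_\theta$, $0\le\theta\le\theta_0$, whose margins satisfy $\mu_0=0$ and $\mu_\theta>0$ for $\theta>0$. We require the coefficients to be continuous semialgebraic functions of $\theta$, that is, their graphs are described by finitely many polynomial inequalities. Upper semicontinuity gives $\mu_\theta\to0$ as $\theta\to0$.

\begin{theorem}\label{thm:main}
Along every path leaving the linear region,
\begin{equation}\label{eq:law}
\log\frac1{G_\theta}=(1+o(1))\,\frac{\log(1/\mu_\theta)}{\mu_\theta^2}\qquad\text{as }\theta\to0 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Fix $\eta\in(0,1)$ and write $\mu=\mu_\theta$.

\emph{Construction.} Take $M\in\cM$ with $\mu(M)=\mu$. Lemma~\ref{lem:geom}(iii) provides $(x,u)$ with $|x|\le1$, $F(x,u)\le-c\eta\mu$ and $\dist(u,\cE)\ge(1-\eta)\mu$. The policy in Lemma~\ref{lem:flash} is linear, except that it sends $tu$ on a small set of states near $tx$. Choose
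\[
t=\frac{(1+2\eta)\sqrt{2\log(1/\mu)}}{(1-\eta)\mu}.
\]
The bracket in \eqref{eq:flash} is then at least $t^2(c\eta\mu-C\mu^{1+\eta})-C$, which tends to infinity. Hence $G_\theta\ge t^{-k-1}e^{-t^2/2}$ for small $\theta$. Letting $\eta\to0$ proves ``$\le$'' in \eqref{eq:law}.

\emph{Converse, Step 1: comparison with a policy's own linear part.}
Centering a policy does not increase its cost. Consider any sequence $\theta\to0$ and centered policies with $J(U)<J_\lin$. Set
\begin{equation}\label{eq:setup}
M=\E[UX^T],\qquad \Delta=U-MX,\qquad \eps=\E|\Delta|^2=e^{-t^2/2}.
\end{equation}
Here $\eps>0$ because $U$ is not linear. By Lemma~\ref{lem:local}, $\eps\to0$, so $t$ is well defined and tends to infinity. We may assume that $M$ converges to an optimal matrix of $\pi_0$, and then $\mu(M)\to0$. By \eqref{eq:identity} and \eqref{eq:info},
\begin{equation}\label{eq:gaineps}
0<J_\lin-J(U)\le J(M)-J(U)\le C\eps .
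\end{equation}
It remains to bound $\eps$.

\emph{Step 2: separating small and large deviations from linearity.}
Let $\Phi=\{|\Delta|>1/t\}$, let $t_\pm=t\pm(k+20)(\log t)/t$, and define
\begin{equation}\label{eq:Psi}
\Psi(x,u)=R(u-Mx)-\E\big[\,|\zeta(x,u)-LN|^2;\ u+N\notin t_-\cE\,\big].
\end{equation}
Lemma~\ref{lem:split} shows that
\begin{equation}\label{eq:split}
J(U)-J(M)\ge c\,\E[|\Delta|^2;\Phi^c]+\E[\Psi(X,U);\Phi]-C\eps/t^2 .
\end{equation}
We bound $\Psi$ at points where $d=u-Mx$ satisfies $|d|>1/t$. Dropping the event in \eqref{eq:Psi} and using \eqref{eq:coercive} gives
$\Psi\ge c|d|^2-C|x|^2-C$.
This disposes of two regions. The states with $|x|>t_+$ satisfy $\E[1+|X|^2;|X|>t_+]\le\eps/t^2$, so the negative terms can be absorbed in the error of \eqref{eq:split}. If $|x|\le t_+$ and $|u|>C_1t$, with $C_1$ large, then $\Psi\ge c|d|^2$.

If $|x|\le t_+$ and $\sn{u}<t-\log t$, the event in \eqref{eq:Psi} requires $|N|\ge\frac12\log t$. The expectation is then at most $t^{-10}$, and again $\Psi\ge c|d|^2$. The remaining region is
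\[
\mathcal R=\{|x|\le t_+,\ \sn{u}\ge t-\log t,\ |u|\le C_1t\}.
\]
On $\mathcal R$ we have $ct\le|d|\le Ct$, because $\sn{Mx}\le\rho t_+$. Let $\omega=\PP(u+N\in t_-\cE)$. Expanding the square in \eqref{eq:Psi}, and applying Lemma~\ref{lem:geom}(ii) to $(x,u)/t_+$, we get on $\mathcal R$
\begin{align}
\Psi(x,u)&\ge\omega R(d)+(1-\omega)F(x,u)-Ct,\label{eq:PsiR}\\
F(x,u)&\ge-C\big(t^2\mu(M)+t\log t\big).\label{eq:FR}
\end{align}

\emph{Step 3: the margin needed for detection.}
Put $z=\sqrt{2\log t}$. We claim that, eventually,
\begin{equation}\label{eq:key}
\mu(M)>(1-\eta)\,z/t .
\end{equation}
Suppose not, along a subsequence. Let $(x,u)\in\mathcal R$ and $r=\dist(u,t_-\cE)$.

If $r\ge(1-\eta/2)z$, then $\dist(u/t_+,\cE)\ge\mu(M)+\eta z/(3t)$. Lemma~\ref{lem:geom}(i) gives $F(x,u)\ge c\eta tz$. Since $R(d)\ge ct^2$, \eqref{eq:PsiR} yields $\Psi\ge c\eta tz-Ct$.

If $r<(1-\eta/2)z$, let $v$ be the point of $t_-\cE$ nearest to $u$. The convex set $\cE$ contains the unit ball, so $t_-\cE$ contains the unit ball centered at $(1-1/t_-)v$. Hence
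$\omega\ge ce^{-(r+C)^2/2}\ge t^{-1+\eta/2}$.
Now \eqref{eq:PsiR} and \eqref{eq:FR} yield $\Psi\ge ct^{1+\eta/2}-Ct\log t$.

In both cases $\Psi/t\to\infty$ uniformly, so $\Psi\ge|d|^2/t$ on $\mathcal R$. Together with Step~2, this gives $J(U)-J(M)\ge\eps/t-C\eps/t^2>0$, which contradicts \eqref{eq:gaineps}. The claim follows.

Write $\nu=\mu(M)$. By \eqref{eq:key}, eventually $\nu>0$ and $t\ge1/\nu$. Therefore
\begin{equation}\label{eq:epsbound}
\log\frac1\eps=\frac{t^2}{2}\ge(1-\eta)^2\,\frac{\log(1/\nu)}{\nu^2}.
\end{equation}

\emph{Step 4: replacing $\mu(M)$ by $\mu_\theta$.}
We use three standard facts \cite{BCR}. Infima and suprema of semialgebraic families are semialgebraic. A semialgebraic function of one variable is continuous on some interval $(0,\theta_1]$. If it is positive there, it is bounded below by a power of its argument near zero.

After shrinking $\theta_0$, we may thus assume that $\mu_\theta$ is continuous. For $v>0$, consider the pairs $(\theta,M')$ with $\|M'\|\le C$ for which the margin of $M'$ in $\pi_\theta$ is at least $\max\{v,(1+\eta)\mu_\theta\}$. They form a compact set that contains no pair with $M'$ optimal. The minimum of $J(M')-J_\lin$ over this set, taken to be $1$ if the set is empty, is a positive semialgebraic function of $v$. It is therefore at least $v^C$ for small $v$.

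On the other hand, \eqref{eq:gaineps} and \eqref{eq:epsbound} show that $J(M)-J_\lin\le C\eps$ is smaller than every power of $\nu$. Taking $v=\nu$, we conclude that $\nu<(1+\eta)\mu_\theta$ eventually. As $\eta$ is arbitrary,
\begin{equation}\label{eq:tbound}
t\ge(1-o(1))\sqrt{2\log(1/\mu_\theta)}\big/\mu_\theta .
\end{equation}
Applying this and \eqref{eq:gaineps} to policies with $J(U)\le J_\lin-G_\theta/2$ proves ``$\ge$'' in \eqref{eq:law}.
\end{IEEEproof}

The same estimates describe all policies that improve on the linear ones.

\begin{theorem}\label{thm:structure}
Consider a path leaving the linear region, and let $\theta\to0$.
\begin{enumerate}
\item[(i)] Let $U$ be centered with $J(U)<J_\lin$, and use the notation \eqref{eq:setup}. Then \eqref{eq:tbound} holds, and for every $\eta\in(0,1)$ we have $\E[|\Delta|^2;\mathcal S^c]=o(\eps)$, where
\[
\mathcal S=\big\{\,\big||X|-t\big|\le\eta t,\ \ \big|\sn{U}-t\big|\le\eta t\,\big\}.
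\]
\item[(ii)] For small $\theta$, no policy $U=f(X)$ with Lipschitz constant at most $\mu_\theta^{-2}$ has cost below $J_\lin$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
On $\mathcal R$, \eqref{eq:PsiR} and \eqref{eq:FR} give $\Psi\ge-o(|d|^2)$. Inequality \eqref{eq:cert} for the limiting problem gives $F\ge\tau H-o(t^2)$ there. On $\mathcal R\setminus\mathcal S$ we have $H\ge(\eta-o(1))t^2$, and hence $\Psi\ge c\eta|d|^2$. With the bounds of Step~2, \eqref{eq:split} becomes $0>c\eta\,\E[|\Delta|^2;\mathcal S^c]-o(\eps)$. This proves (i).

For (ii), suppose that such policies exist along a sequence $\theta\to0$, and center them. By \eqref{eq:tbound}, $\Delta$ is $t^2$-Lipschitz. For small $\eta$ we have $c_1t\le|\Delta|\le Ct$ on $\mathcal S$. By (i) and Markov's inequality, $p=\PP(|\Delta|\ge c_1t)$ is of order $\eps/t^2$. Thus $p=Q(t')$ with $t'\sim t$, where $Q$ is the Gaussian tail function.

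The Gaussian isoperimetric inequality \cite{Borell} states that the $r$-neighborhood of a set of measure $Q(t')$ has measure at least $Q(t'-r)$. With $r=c_1/(2t)$ it gives $\PP(|\Delta|\ge c_1t/2)\ge(1+c)p$. The event $\{c_1t/2\le|\Delta|<c_1t\}\subset\mathcal S^c$ therefore contributes at least $c\eps$ to $\E|\Delta|^2$. This contradicts (i).
\end{IEEEproof}

\section{The Stackelberg Cost over a Vector Gaussian Channel}\label{sec:game}

We return to \eqref{eq:D}. Let $n=\min\{k,m\}$. For $P>0$, choose $\lambda$ so that the numbers $p_i=(\sqrt{w_i/\lambda}-1)_+$, $i\le n$, sum to $P$. Put $p_i=0$ for $i>n$ and $w_i=0$ for $i>k$. The best linear code has distortion $D_\lin(P)=\sum_iw_i/(1+p_i)$ \cite{Pilc,LP}. Let $n_1$ be the number of weights equal to $w_1$.

\begin{theorem}\label{thm:game}
\begin{enumerate}
\item[(i)] If $n_1\ne m$, then, as $s=P/\min\{n_1,m\}\to0$,
\begin{equation}\label{eq:lowsnr}
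D^*(P)=D_\lin(P)-s^{(4+o(1))/s^2}.
\end{equation}
\item[(ii)] If $n_1=m=k$, then $D^*=D_\lin$. If $n_1=m<k$, then $D^*(P)=D_\lin(P)$ for $P\le P_c=m(w_1/w_{m+1}-1)$, and as $\theta=(P-P_c)/m\downarrow0$,
\[
D^*(P)=D_\lin(P)-\theta^{(4w_1/w_{m+1}+o(1))/\theta^2}.
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
In the Lagrangian problem, $J(M)=\lambda\Tr(M^TM)+\Tr(W\Gamma^{-1})$ with $W=\mathrm{diag}(w_i)$. For given eigenvalues of $M^TM$, the last trace is minimal exactly when $W$ and $M^TM$ have a common orthonormal eigenbasis that orders both decreasingly. At most $n$ of these eigenvalues are nonzero, and strict convexity shows that their optimal values are the $p_i$. Thus $J_\lin=D_\lin(P)+\lambda P$, and for every $M\in\cM$ we have, in such a basis,
\[
\ell(x,Mx)=\sum_i\Big(\lambda p_i+\frac{w_i}{(1+p_i)^2}\Big)x_i^2 .
\]
The coefficient equals $\lambda(1+p_i)$ if $p_i>0$. Otherwise it equals $w_i$, which is at most $\lambda$ when $i\le n$.

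By \eqref{eq:Fstat}, the inputs allowed in the definition of the margin form a ball of squared radius $\max\{1+p_1,w_{m+1}/\lambda\}$. The shortest semiaxis of $\cE$ is $\sqrt{1+p_m}$, and $\lambda=w_1/(1+p_1)^2$. Therefore
\begin{equation}\label{eq:mujscc}
\mu=\max\Big\{\sqrt{1+p_1},\ (1+p_1)\sqrt{w_{m+1}/w_1}\Big\}-\sqrt{1+p_m}.
\end{equation}
This also holds at $P=0$ with $\lambda=w_1$, and $\lambda$ is a continuous semialgebraic function of $P$.

In case (i), $p_1=s$ for small $P$. Then $\mu=\sqrt{1+s}-1$ if $n_1<m$, and $\mu=1+s-\sqrt{1+s}$ if $n_1>m$. In both cases $\mu\sim s/2$. In case (ii), $p_1=p_m=P/m$. The margin vanishes in the stated ranges, and beyond $P_c$ it satisfies $\mu\sim\frac\theta2\sqrt{w_{m+1}/w_1}$. Theorems~\ref{thm:criterion} and \ref{thm:main} give the stated expressions for the Lagrangian gain $G$.

It remains to enforce the power constraint. Clearly $D^*(P)\ge D_\lin(P)-G$. In the other direction, the policy constructed for Theorem~\ref{thm:main} differs from $MX$ on a set of probability $p=t^{-k-1}e^{-t^2/2}$, so its power is $P+O(t^2p)$. Outside this set, replace $M$ by $(1+\varsigma)M$, with $\varsigma=O(t^2p/P)$ chosen to make the power exactly $P$. Keep the decoder. Since $\varsigma t^2\to0$, the false alarm estimate in Lemma~\ref{lem:flash} remains valid. By stationarity, the cost under the decoder $L$ rises by $O(\varsigma^2)=o(p)$. The distortion is thus at most $D_\lin(P)-p$.
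\end{IEEEproof}

\begin{remark}
For unit weights and $k\ne m$, \eqref{eq:lowsnr} reads
\[
D^*(P)=k-\frac{P}{1+P/n}-\exp\Big(-(4+o(1))\frac{n^2\log(1/P)}{P^2}\Big).
\]
So $D^*$ and $D_\lin$ have the same expansion in powers of $P$. Shannon's bound $D_\Sh=k(1+P/m)^{-m/k}$ lies below $D^*$ by $\frac12|1/k-1/m|P^2+O(P^3)$. By Theorem~\ref{thm:structure}(ii), for small $s$ the linear code is exactly optimal among encoders with Lipschitz constant at most $s^{-2}$.
\end{remark}

\section{Witsenhausen's Problem}\label{sec:wit}

Fix $\sigma>1/2$. Define $\rho\in(0,1)$ and $\kappa_c$ by
\[
\sigma=\frac1{(2-\rho)\sqrt{1-\rho^2}},\qquad \kappa_c=(1+\rho)\sqrt{\rho(2-\rho)} .
\]
Lu and Li \cite{LuLi} prove that linear control is optimal exactly when $\kappa\ge\kappa_c$. The next result shows that this transition is of infinite order.

\begin{theorem}\label{thm:wit}
As $\theta=\kappa_c-\kappa\downarrow0$, the optimal cost in Witsenhausen's problem is
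\[
J_\lin-\theta^{(C_\sigma+o(1))/\theta^2},\qquad
C_\sigma=\frac{(2-\rho)(1+\rho)^3(1-2\rho+2\rho^2)^2}{\rho(1-\rho)} .
\]
\end{theorem}

\begin{IEEEproof}
The policy $U=bX$ is stationary when $\kappa^2(b-\sigma)+b/(1+b^2)^2=0$. In that case $\ell(x,bx)=\kappa^2\sigma(\sigma-b)x^2$, so $\mu(b)=\chi(b)_+$ with
\[
\chi(b)=\sigma+\sqrt{\sigma(\sigma-b)}-\sqrt{1+b^2}.
\]
Let $b_c=\rho/\sqrt{1-\rho^2}$. Then $\sigma-b_c=\sigma(1-\rho)^2$ and $\chi(b_c)=0$, and $b_c$ is stationary at $\kappa_c$. By Theorem~\ref{thm:criterion}(i), it is the unique optimal gain there, since $-b_c$ has a larger cost.

At $(\kappa_c,b_c)$, the derivative in $b$ of the stationarity equation is $(1+\rho)^2(1-4\rho^2(1-\rho)^2)>0$. The optimal gain is therefore unique and smooth in $\kappa$ near $\kappa_c$, and
\[
b'(\kappa_c)=\frac{2\kappa_c\sigma(1-\rho)^2}{(1+\rho)^2(1-4\rho^2(1-\rho)^2)},\qquad
\chi'(b_c)=-\frac{1+2\rho-2\rho^2}{2(1-\rho)} .
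\]
Their product is $-C_\sigma^{-1/2}$. Hence $\mu\sim\theta/\sqrt{C_\sigma}$, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

\section{Growing Block Length}\label{sec:block}

For fixed dimensions, $D^*$ is very close to $D_\lin$ at low SNR, while for long blocks it approaches $D_\Sh$. We now locate the change. Take unit weights and $P=ks$, and suppose that $\beta=k/m\le\beta_0$ for a fixed $\beta_0<1$. The bandwidth $m$ may be arbitrarily large. With $\nu=ks^2$, as $s\to0$,
\[
D_\lin=\frac k{1+s},\qquad D_\lin-D_\Sh=(1+o(1))\,\frac{(1-\beta)\nu}2 .
\]
Notation introduced in this section is local to it, and constants do not depend on $k$ or $m$.

\begin{theorem}\label{thm:block}
Let $s\to0$, with $k$ and $m$ depending on $s$.
\begin{enumerate}
\item[(i)] If $ks^2\to0$, then $D^*=D_\lin-o(ks^2)$.
\item[(ii)] If $ks^2/\log(1/s)\to\infty$, then $D^*=D_\Sh+o(ks^2)$.
\end{enumerate}
\end{theorem}

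\begin{IEEEproof}
\emph{(i)} Consider a centered policy with distortion at most $D_\lin$. Let $h(y)=\E[X|Y=y]$, so that the distortion is $k-\E|h(Y)|^2$. Let $\gamma$ be the law of $N$ and $f$ the density of $Y$ with respect to $\gamma$. Let $\delta(y)$ be the divergence of the conditional law of $X$ given $Y=y$ from $\cN(h(y),I)$. By \eqref{eq:info} with $M=0$ and the chain rule,
\begin{equation}\label{eq:b1}
2\,\KL(\PP_Y\|\gamma)+2\,\E\delta(Y)\le P-\E|h(Y)|^2\le\nu .
\end{equation}
Let $p_i$ be the eigenvalues of $\E[UU^T]$. Since Gaussian laws maximize entropy for a given covariance,
\begin{equation}\label{eq:b2}
2\,\KL(\PP_Y\|\gamma)\ge\sum_i\big(p_i-\log(1+p_i)\big).
\end{equation}
In particular, $\sum_ip_i^2\le C\nu$. For the same reason, $k-\Tr\mathrm{Cov}(X|Y=y)\le2\sqrt{k\delta(y)}$, that is,
\begin{equation}\label{eq:b3}
|h(y)|^2\le\E[\,|X|^2-k\mid Y=y]+2\sqrt{k\delta(y)} .
\end{equation}

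The main task is to show that $M=\E[UX^T]$ carries almost all the power. Fix $\eta,\eps\in(0,1/2)$ and put $T=\eps/s$. We use $2\sqrt{k\delta}\le T/8+8k\delta/T$ and $\E(|X|^2-k)^4\le Ck^2$ in \eqref{eq:b3} to obtain
\begin{equation}\label{eq:b4}
\E(|h(Y)|^2-T/4)_+\le Ck^2/T^3+Ck\nu/T=o(P).
\end{equation}

Let $(X',U')$ be an independent copy of $(X,U)$. The Hellinger distance between the law of $U+N$ and $\gamma$ is at most $\sqrt\nu$. By data processing and the triangle inequality, the distance between the law of $U+U'+N$ and $\gamma$ is at most $2\sqrt\nu$. Hence the complement of $\cG=\{|f-1|\le\eta\}$ has probability at most $C_\eta\nu$ for each of $N$, $Y$ and $U+U'+N$.

Set $v=X\cdot X'$, $w=U\cdot U'$ and $\Lambda_u(y)=e^{u\cdot y-|u|^2/2}$. Define
\[
Z=\int_\cG\Lambda_U\Lambda_{U'}\,d\gamma=e^w(1-\omega),\qquad \omega=\PP(U+U'+N\notin\cG\mid U,U').
\]
We have $\E w=0$, $\E w^2=\sum_ip_i^2\le C\nu$ and $\E\omega\le C_\eta\nu$. Writing $f^2=(f-1)^2+2f-1$ gives $\E Z=\int_\cG f^2d\gamma\le1+C_\eta\nu$. Moreover, $Z-1-w\ge-(1+|w|)\omega$, and $\E[(1+|w|)\omega]\le C_\eta\nu$ by the Cauchy--Schwarz inequality. It follows that
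\begin{equation}\label{eq:b5}
\E|Z-1-w|\le C_\eta\nu .
\end{equation}
Now $\E[vZ]=\int_\cG|h|^2f^2d\gamma$ and $\E[v(1+w)]=\|M\|_F^2$. Clipping $v$ to $[-T,T]$ and using \eqref{eq:b5} gives
\begin{equation}\label{eq:b6}
\int_\cG|h|^2f^2d\gamma\le\|M\|_F^2+C_\eta T\nu+\E[(|v|-T)_+(1+|w|)]+\E[(v-T)_+Z].
\end{equation}
Here $T\nu=\eps P$. Since $\E v^4\le9k^2$, the third term is at most $9k^2/T^3+Ck\sqrt\nu/T=o(P)$.

As $f\le2$ on $\cG$, the last term is at most $2\,\E(X_1\cdot X_2-T)_+$, where $X_1,X_2$ are independent draws from the conditional law of $X$ given $Y$. Put $\vartheta=1/(2\sqrt k)$. For two independent $\cN(h,I)$ vectors, the moment generating function of their inner product at $\vartheta$ is
$(1-\vartheta^2)^{-k/2}e^{\vartheta|h|^2/(1-\vartheta)}\le e^{1/4+2\vartheta|h|^2}$.
The variational formula for divergence and the bound $\log(1+e^{a+b})\le a_++e^b$ then give
\[
\E[(X_1\cdot X_2-T)_+\mid Y]\le\frac{2\delta(Y)}\vartheta+2(|h(Y)|^2-T/4)_++\frac{e^{1/4-\vartheta T/2}}\vartheta .
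\]
The right side has expectation $o(P)$, by \eqref{eq:b1}, \eqref{eq:b4} and the identities $1/\vartheta=2P/\sqrt\nu$ and $\vartheta T=\eps/(2\sqrt\nu)$.

Finally, $f\ge1-\eta$ on $\cG$, and \eqref{eq:b4} gives $\E[|h(Y)|^2;Y\notin\cG]\le C_\eta\eps P+o(P)$. Therefore
\[
(1-o(1))P\le\E|h(Y)|^2\le\frac{\|M\|_F^2}{1-\eta}+C_\eta\eps P+o(P).
\]
Letting $\eps\to0$ and then $\eta\to0$ proves $\|M\|_F^2=(1-o(1))P$.

We have $\E[UU^T]\succeq MM^T$, and $M$ has rank at most $k$. So \eqref{eq:b2} and Jensen's inequality give $2\KL(\PP_Y\|\gamma)\ge(1-o(1))\nu/2$. Averaging \eqref{eq:b3} gives $2\E\delta(Y)\ge(\E|h(Y)|^2)^2/(2k)=(1-o(1))\nu/2$. By \eqref{eq:b1}, the distortion is at least $k-P+(1-o(1))\nu=D_\lin-o(\nu)$.

\emph{(ii)} We quantize the source at a low rate and send the residual in a subspace selected by the quantization index. Fix $\eta\in(0,1)$ and let $r=(1-\eta)^3(1-\beta)\nu/4$, so that $r\to\infty$ and $r=o(k)$. For $j\le\lceil e^r\rceil$, draw independent vectors $c_j\sim\cN(0,I_k)$ and uniformly distributed linear isometries $O_j:\mathbb{R}^k\to\mathbb{R}^m$. Let $I$ maximize $X\cdot c_j$, and send
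\[
U=\sqrt P\,O_IV/|V|,\qquad V=X-ac_I,\qquad a=\E[X\cdot c_I]/\E|c_I|^2 .
\]
The variable $g=X\cdot c_I/|X|$ is independent of $X$ and is the maximum of $\lceil e^r\rceil$ standard normal variables. Thus $\E g\sim\sqrt{2r}$ and $\E|c_I|^2=k+O(r)$, which gives $\E|V|^2=k-(2-o(1))r$. Also $|V|\ge|X|-ag$, so $(\E|V|)^2\ge k-O(r)$. A receiver that knows $I$ and uses $ac_I+\alpha O_I^TY$, with the best scalar $\alpha$, has distortion
\begin{equation}\label{eq:genie}
\E|V|^2-\frac s{1+s}(\E|V|)^2\le D_\lin-(2-o(1))r .
\end{equation}

The actual receiver uses the index that maximizes $S_j=|O_j^TY|^2/|Y|^2$. Let $b=(1-\eta)(1-\beta)s$. For a fixed $\eps>0$, Gaussian and chi-square tail bounds show that, with probability at least $1-Ce^{-c\eps^2\nu}$,
\[
|O_I^TY|^2\ge k(1+s-\eps s),\qquad |Y|^2-|O_I^TY|^2\le(m-k)(1+\eps s).
\]
For small $\eps$, these imply $S_I>\beta(1+b)$. For $j\ne I$, the subspace is independent of $Y$, and the projection bound of \cite[Lemma 2.2]{DG} gives
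\[
\PP\big(S_j\ge\beta(1+b)\mid I\big)\le(1+b)^{k/2}\Big(1-\frac{bk}{m-k}\Big)^{(m-k)/2}
=e^{-(1+o(1))r/(1-\eta)} .
\]
By the union bound, the index is wrong with probability at most $Ce^{-c\nu}$, where $c$ depends on $\eta$ and $\beta_0$.

Project the estimate onto the ball of radius $2\sqrt k$. This does not increase the error when $|X|\le2\sqrt k$. By the Cauchy--Schwarz inequality, a wrong index and the event $|X|>2\sqrt k$ together add at most $Cke^{-c\nu}$ to \eqref{eq:genie}. This is $o(\nu)$ because $\nu/\log(1/s)\to\infty$. The power equals $P$ for every realization of the codebook, so we may fix the best one. Letting $\eta\to0$ and using $D^*\ge D_\Sh$ completes the proof.
\end{IEEEproof}

\section{Numerical Examples}\label{sec:num}

The numbers below evaluate the asymptotic formulas. They are not bounds on the gain at the stated parameters.

Consider the game with a scalar nonprivate variable, $w_1=1$ and two channel uses. At $P=0.1$ we have $D_\lin\approx0.9091$ and $D_\Sh\approx0.9070$. The leading term of the radius in Theorem~\ref{thm:structure} is $\sqrt{8\log(1/P)}/P$, about $43$ standard deviations of the source. A numerical search restricted to a few standard deviations would not reach this region.

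For Witsenhausen's problem, the values $\rho=0.5$, $0.6$ and $0.8$ give
\begin{center}
\begin{tabular}{c|c|c}
$\sigma$ & $\kappa_c$ & $C_\sigma$\\ \hline
$0.770$ & $1.299$ & $5.06$\\
$0.893$ & $1.466$ & $6.46$\\
$1.389$ & $1.764$ & $20.23$
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:conc}

We have determined the logarithmic asymptotics of the gain of nonlinear policies at the edge of the linear region. One law covers the privacy-signaling game, zero-delay coding and Witsenhausen's problem. It shows that linear codes of fixed dimensions are optimal to all orders at low SNR. Two questions are left open. The $o(1)$ term in Theorem~\ref{thm:main} is not explicit, because the proof uses compactness. Also, Theorem~\ref{thm:block} does not cover block lengths between $s^{-2}$ and $s^{-2}\log(1/s)$.

\appendices
\section{Supporting Results}\label{sec:supp}

The first lemma relates the values of $F$ to distances from $\cE$.

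\begin{lemma}\label{lem:geom}
Fix $C_1>0$.
\begin{enumerate}
\item[(i)] If $|x|\le1$, $|u|\le C_1$ and $\dist(u,\cE)>\mu(M)$, then $F(x,u)\ge c(\dist(u,\cE)-\mu(M))$.
\item[(ii)] If $|x|\le1$ and $0<|u|\le C_1$, then $F(x,u)\ge-C\big(\mu(M)+(1-\sn{u})_+\big)$.
\item[(iii)] If $\mu(M)>0$ and $\eta\in(0,1)$, there is $(x,u)$ with $|x|\le1$, $F(x,u)\le-c\eta\mu(M)$ and $\dist(u,\cE)\ge(1-\eta)\mu(M)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We first show that $\nabla F\ne0$ when $d=u-Mx\ne0$. In the coordinates $(a,d)$ we have $F=R(d)-|\zeta|^2$ with $\zeta=A_Ma+Bd$. At a critical point $A_M^T\zeta=0$, and hence $L^T\zeta=0$. Then $|\zeta|^2=\zeta^T(B-L)d$, so $|\zeta|\le|(B-L)d|$ and $F\ge q(0,d)>0$. This is impossible, since a quadratic form vanishes at its critical points.

If $|x|\le1$ and $u\notin\cE$, then $|d|\ge1-\rho$. By compactness, $|\nabla F|\ge c$ at such points when $u$ is bounded. For $0<g\le c$, a gradient step of length at most $Cg$ therefore lowers $F$ by $g$. Dividing the new point $(x',u')$ by $\max\{1,|x'|\}$ restores the constraint on $x$. It moves the point by at most $Cg$ and multiplies $F$ by a factor in $[1/2,1]$.

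In (i) we have $F(x,u)>0$. If $g=F(x,u)\le c$, this procedure gives $\dist(u,\cE)\le\mu(M)+Cg$. Otherwise the claim holds because $u$ is bounded. For (iii), start from a point that attains $\mu(M)$ and take $g=c\eta\mu(M)$.

For (ii), let $u'$ be the positive multiple of $u$ with $\sn{u'}=\max\{\sn{u},1+\mu(M)\}$. Since $\dist(v,\cE)\ge\sn{v}-1$ for all $v$, the definition of $\mu(M)$ and continuity give $F(x,u')\ge0$. Also $|u'-u|\le C(\mu(M)+(1-\sn{u})_+)$, and $F$ is Lipschitz on bounded sets.
\end{IEEEproof}

The next lemma gives the improving policy.

\begin{lemma}\label{lem:flash}
Let $M$ be stationary, $|x|\le1$, $F(x,u)=-g<0$ and $r=\dist(u,\cE)>0$. For $t\ge\max\{C,2/r\}$ and $p=t^{-k-1}e^{-t^2/2}$, there is a deterministic policy with
\begin{equation}\label{eq:flash}
J(U)\le J(M)-p\big[gt^2-C-Ct^2e^{-(tr-1)^2/2}\big].
\end{equation}
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:coercive}, $|u|\le C$. The ball of radius $1/t$ around $tx$ has Gaussian measure at least $ct^{-k}e^{-t^2/2}$, so it contains a set $\mathcal B$ of measure $p$. The sender transmits $tu$ on $\mathcal B$ and $MX$ elsewhere. Let $t'=t+(k+m+2)(\log t)/t$. The receiver outputs $LY$ if $Y\in t'\cE$, and $t(Ax+Bu)$ otherwise.

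Outside $\mathcal B$, the cost differs from that of the linear pair only through false alarms $Y\notin t'\cE$. These add at most $Ct^me^{-t'^2/2}\le Cp$.

On $\mathcal B$, the input is at distance at least $tr-1$ from the convex set $t'\cE$. A separating hyperplane bounds the probability of $Y\in t'\cE$ by $\omega=e^{-(tr-1)^2/2}$, and the squared error on this event is at most $Ct^2$. The conditional cost is thus at most $t^2q(x,u)+C+Ct^2\omega$. Under the linear pair it was at least $t^2\ell(x,Mx)-C$. The claim follows from \eqref{eq:Fstat}.
\end{IEEEproof}

In the remaining lemmas, a sequence of problems $\pi$ converges to a problem $\pi_0$ with margin zero. The policies $U$ are centered and satisfy $J(U)<J_\lin$. We use the notation \eqref{eq:setup}.

\begin{lemma}\label{lem:local}
The matrices $M$ are bounded, all their limit points are optimal for $\pi_0$, and $\eps\to0$.
\end{lemma}

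\begin{IEEEproof}
The second moments of $U$ are bounded because $q(0,\cdot)$ is positive definite. Pass to a subsequence and use Skorokhod's representation, so that $(X,U)\to(X_0,U_0)$ almost surely. Then $X\to X_0$ in $L^2$ and $U\to U_0$ weakly in $L^2$. The terms of $\E q(X,U)$ that contain $X$ converge, and $\E q(0,U)$ is lower semicontinuous. If $\varphi$ is the density of $N$ and primes denote an independent copy, then
\[
\mmse(\Theta|Y)=\int\frac{\E[\,|\Theta-\Theta'|^2\varphi(y-U)\varphi(y-U')]}{2\,\E\varphi(y-U)}\,dy .
\]
This is lower semicontinuous as well, by Fatou's lemma.

Since $J_\lin$ is continuous in $\pi$, the cost of $U_0$ in $\pi_0$ is at most the best linear cost. By Theorem~\ref{thm:criterion}(i), equality holds and $U_0=M_0X_0$ with $M_0$ optimal. Equality forces $\E q(0,U)$ to converge to its value at the limit. Hence $U\to M_0X_0$ in $L^2$, which gives $M\to M_0$ and $\eps\to0$. As the initial subsequence was arbitrary, the lemma follows.
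\end{IEEEproof}

From now on we assume $M\to M_0$, and $\E^0$ denotes expectation under $\PP^0$. For a square-integrable function $Z\in\mathbb{R}^m$ of $(X,U)$, the first-order effect on the receiver of adding $Z$ to $MX$ is
\[
\cT Z=\E^0[A_M\xi\,(Z\cdot N^0)+BZ\mid Y].
\]
The following lemma shows that small nonlinear perturbations increase the cost.

\begin{lemma}\label{lem:gap}
Far enough along the sequence, every such $Z$ satisfies $\E^0|\cT Z|^2\le C\,\E|Z|^2$ and
\[
\E R(Z)-\E^0|\cT Z|^2\ge c\,\E|Z|^2-C\big(|\E Z|^2+\|\E[ZX^T]\|_F^2\big).
\]
\end{lemma}

\begin{IEEEproof}
Let $\alpha(Y)=\E^0[\xi\,(Z\cdot N^0)|Y]$. Then $\alpha^T\Gamma\xi$ is the orthogonal projection of $Z\cdot N^0$ onto the variables of the form $g(Y)\cdot\xi$. Hence $\E^0|\alpha|_\Gamma^2\le\E|Z|^2$, which gives the first claim. Inequality \eqref{eq:cert} holds at $(\pi_0,M_0)$, so it holds at $(\pi,M)$ up to $o(|a|^2+|d|^2)$. As in the proof of Theorem~\ref{thm:criterion},
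\begin{equation}\label{eq:gap1}
\E R(Z)-\E^0|\cT Z|^2\ge\tau\big(\E|Z|^2-\E^0|\alpha|_\Gamma^2\big)-o(1)\E|Z|^2 .
\end{equation}

The function $\alpha$ depends on $Z$ only through $\E[Z|X]$. Let $\sum_{j\ge0}Z_j(X)$ be the Hermite expansion of the latter, and let $\alpha_j$ correspond to $Z_j$. The variable $Z_j\cdot N^0$ has Hermite degree $j+1$ in $(\xi,Y)$. So $\alpha_j$ has Hermite degree $j$ in $Y$, and the $\alpha_j$ are orthogonal. Let $\beta_j(M)\le1$ be the norm of the map $Z_j\mapsto\Gamma^{1/2}\alpha_j$.

For $g$ of Hermite degree $j$ in $Y$, Gaussian integration by parts, first in $N^0$ and then in $\xi$, gives
\[
\E^0[g\cdot\alpha_j]=\E^0\Tr\big(\Gamma^{-1}Dg(Y)\,DZ_j(X)\big)-\E^0[g\cdot KZ_j],
\]
where $D$ denotes the Jacobian matrix. Each Jacobian has $L^2$ norm at most $\sqrt j$ times that of the function. By Mehler's formula, functions of $X$ and of $Y$ of Hermite degree $i$ have correlation at most $\rho^i$. Hence $\beta_j(M)\le Cj\rho^{j-1}\le1/2$ for all $j\ge j_0$, uniformly near $M_0$.

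For $2\le j<j_0$, the map acts between finite-dimensional spaces and its norm is continuous in $M$. If $\beta_j(M)=1$, some $Z_j\ne0$ satisfies the polynomial identity
$Z_j(x)\cdot(y-Mx)=\alpha_j(y)^T\Gamma(x-Ky)$.
Differentiating in $y$ shows that $Z_j$ is affine, a contradiction. Thus $\sup_{j\ge2}\beta_j(M)^2\le1-c$ near $M_0$, and
\[
\E^0|\alpha|_\Gamma^2\le(1-c)\E|Z|^2+|\E Z|^2+\|\E[ZX^T]\|_F^2 .
\]
Inserting this in \eqref{eq:gap1} completes the proof.
\end{IEEEproof}

The last lemma shows that small and large deviations from linearity interact negligibly.

\begin{lemma}\label{lem:split}
Inequality \eqref{eq:split} holds far enough along the sequence.
\end{lemma}

\begin{IEEEproof}
Call a term negligible if it is $O(\eps/t^2)$. Let $Z=\Delta\mathbf1_{\Phi^c}$, $\eps_1=\E|Z|^2$ and
$W=\Theta-LY=A_M\xi+B\Delta$.
Under $\PP$ we have $W=\zeta(X,U)-LN$. Markov's inequality gives $\PP(\Phi)\le t^2\eps$. Splitting at $|X|=t+1$, we obtain
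\begin{equation}\label{eq:rare}
\E[1+|X|^2+|W|^2;\Phi]\le Ct^4\eps .
\end{equation}
Since $\E\Delta=0$ and $\E[\Delta X^T]=0$, the Cauchy--Schwarz inequality gives $|\E Z|^2+\|\E[ZX^T]\|_F^2\le Ct^4\eps^2$, which is negligible. By \eqref{eq:identity} and Lemma~\ref{lem:gap}, it suffices to prove
\begin{equation}\label{eq:goal}
\E|h(Y)|^2\le\E^0|\cT Z|^2+C\eps_1/t+\E[|W|^2;\Phi,\ Y\notin t_-\cE]+C\eps/t^2 .
\end{equation}

\emph{Outputs outside $\Omega=(t+1)\cE$.} By Jensen's inequality, $\E[|h|^2;Y\notin\Omega]\le\E[|W|^2;Y\notin\Omega]$. The part on $\Phi$ is included in \eqref{eq:goal}. On $\Phi^c$ we have $|W|\le C(1+|X|+|N|)$, and $Y\notin\Omega$ implies $\sn{MX+N}>t+1/2$. This part is at most $Ct^me^{-(t+1/2)^2/2}$, which is negligible.

\emph{A smoothing bound on $\Omega$.} Under $\PP^0$, the law of $X$ given $Y=y$ is $\cN(Ky,\Gamma^{-1})$. A Gaussian integral in the singular vectors of $M$ shows that its density with respect to $\cN(0,I)$ has squared $L^2$ norm at most $C\exp(\rho^2\sn{y}^2/(1+\rho^2))$. Weighting this density by $e^{C|x|}$ multiplies the bound by $e^{O(1+|y|)}$. Note that $\rho^2/(1+\rho^2)<1/2$. By the Cauchy--Schwarz inequality, every $\psi=\psi(X,U)$ with $\E\psi^2\le t^3\eps$ therefore satisfies
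\begin{equation}\label{eq:smooth}
\sup_{y\in\Omega}\E^0\big[\,|\psi|\,e^{C(1+|X|+|Y|)}\ \big|\ Y=y\big]\le e^{-ct^2}.
\end{equation}
We apply this to $\psi=|Z|+\mathbf1_\Phi$.

\emph{The small deviations.} Write $h=h_1+h_2$ with $h_1=\E[W\mathbf1_{\Phi^c}|Y]$ and $h_2=\E[W\mathbf1_\Phi|Y]$. Let $\Lambda=\exp(Z\cdot N^0-|Z|^2/2)$, so that $\mathbf1_{\Phi^c}\,d\PP/d\PP^0=\Lambda-\mathbf1_\Phi$. Let $f=d\PP_Y/d\PP^0_Y$. Since $\E^0[\xi|Y]=0$,
\begin{align*}
f&\ge1+\E^0[\Lambda-1-\mathbf1_\Phi\mid Y],\\
fh_1&=\E^0[A_M\xi(\Lambda-1-\mathbf1_\Phi)+BZ\Lambda\mid Y].
\end{align*}
As $|\Lambda-1|\le|Z|e^{C(1+|N^0|)}$, \eqref{eq:smooth} gives $f\ge1-e^{-ct^2}$ and $|h_1|\le Ce^{-ct^2}$ on $\Omega$. By \eqref{eq:rare}, the cross term $\E[h_1\cdot h_2;Y\in\Omega]$ is thus negligible.

Next, $fh_1=\cT Z+r_1-r_2$, where
\[
r_1=\E^0[A_M\xi(\Lambda-1-Z\cdot N^0)+BZ(\Lambda-1)\mid Y],\qquad r_2=\E^0[A_M\xi\mathbf1_\Phi\mid Y].
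\]
The conditional Cauchy--Schwarz inequality gives $\E^0|r_1|^2\le C\,\E|Z|^4\le C\eps_1/t^2$. By \eqref{eq:smooth} and \eqref{eq:rare},
$\E^0[|r_2|^2;Y\in\Omega]\le Ce^{-ct^2}\E^0[|\xi|;\Phi]\le Ct^4e^{-ct^2}\eps$.
Therefore
\[
\E[|h_1|^2;Y\in\Omega]=\E^0\big[|fh_1|^2/f;Y\in\Omega\big]\le\E^0|\cT Z|^2+C\eps_1/t+C\eps/t^2 .
\]

\emph{The large deviations.} We have $|h_2|^2\le\PP(\Phi|Y)\,\E[|W|^2\mathbf1_\Phi|Y]$. The noise density is bounded and $f\ge1/2$ on $\Omega$. Hence, for $y\in t_-\cE$,
\[
\PP(\Phi\mid Y=y)\le C\,\PP(\Phi)\,e^{\sn{y}^2/2}\le t^{-10}.
\]
By \eqref{eq:rare}, the contribution of $h_2$ on $t_-\cE$ is negligible. On $\Omega\setminus t_-\cE$ we use $\PP(\Phi|Y)\le1$. Adding these bounds proves \eqref{eq:goal}.
\end{IEEEproof}

\end{document}
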